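\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\At}{\widetilde A}
\newcommand{\step}[1]{\par\smallskip\noindent$\bullet$\ \emph{#1}}

\title[Entropy minimizers under marginal constraints]{A short proof of the
factorization of entropy minimizers under marginal constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

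\begin{abstract}
Baradat and L\'eonard showed that a path measure minimizing the entropy
relative to a Markov measure, with marginals prescribed on an arbitrary set of
times, has a density of the form $\exp A([0,1])$, where $A$ is a regular
additive functional. When the reference measure is irreducible, there is such a
representation with a functional carried by the constrained times.

We give a short proof of this theorem. It rests on one entropy comparison and
on ordinary martingales, in place of the regularity theory of two-parameter
martingales. The same comparison yields the factorization for the Br\"odinger
problem with finitely many marginal constraints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the shape of the solution of
\begin{equation}\label{eq:S}
H(P|R):=E_P\Big[\log\frac{\dd P}{\dd R}\Big]\to\min;\qquad
P_t=\mu_t,\quad\forall t\in\TT.
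\end{equation}
The unknown $P$ is a probability measure on continuous paths, $R$ is a possibly
unbounded Markov measure, and $\TT$ is a nonempty subset of $[0,1]$.

\subsection*{Schr\"odinger problem}
For $\TT=\{0,1\}$ this is Schr\"odinger's problem, surveyed in \cite{Leo14}.
Under an irreducibility assumption its solution is $f(X_0)g(X_1)R$. For a
general $\TT$, Baradat and L\'eonard \cite[Thm.~4.5]{BL} replaced
$f(X_0)g(X_1)$ by the exponential of an additive functional. They also treated
the Br\"odinger problem of \cite{ACLZ}, where the law of $(X_0,X_1)$ is
prescribed too, when $\TT$ is finite \cite[Thm.~5.4]{BL}.

The only proof that we know of is the original one. It gives the mass
$\log D_{s,t}$ to the closed interval $[s,t]$, where $D_{s,t}$ is the density
of $P$ restricted to the time window $[s,t]$. A good version of this family is
taken from Bakry's theorem on two-parameter martingales \cite{Bak79}. The
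functional is then moved onto $\TT$ through a case analysis, and the
Br\"odinger problem is reduced to the Markov case by folding the paths.

\subsection*{Aim of this paper}
We prove both theorems from scratch, as Theorems \ref{thm:main} and
\ref{thm:bro}. There are three simplifications.
\begin{enumerate}[(i)]
\item Optimality enters through a single comparison, Lemma \ref{lem:split},
which produces an explicit product formula for the density.
\item We give the mass $\log D_{s,t}$ to the \emph{open} interval $(s,t)$.
Since $D_{s,t}$ is the product of a forward and a backward martingale, its
regularity is a one-parameter matter. Open intervals are approached from
inside, and there the continuity of the paths identifies the limits.
\item The functional carried by $\TT$ is defined on $I$ through the convex hull
of $I\cap\TT$. Its additivity is checked without subtraction, so that the value
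$-\infty$ needs no separate treatment.
\end{enumerate}

One point about the statement should be made at once. In \cite[Def.~2.5]{BL} a
functional is regular if it satisfies one of two conditions, phrased with
closed and with open intervals, which are presented as equivalent. We prove the
open one on every path. The closed one follows wherever the density is
positive, but under the hypotheses of the theorem it can fail where the density
vanishes; see Appendix \ref{app}.

Several ingredients are borrowed. Lemma \ref{lem:split} is an instance of
Csisz\'ar's Pythagorean identity \cite{Csi75}, and conditional products already
serve as competitors in \cite{Leo14,BL}. The factorization \eqref{eq:fact} of a
Markov density at a fixed time is found in \cite{DY78} and
\cite[Thm.~1.5]{LRZ}. Freezing an intermediate position to separate variables,
and sending the mass of a gap of $\TT$ to its ends, are ideas used in
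\cite{BL}. Densities of Markov processes were studied as multiplicative
functionals by Kunita \cite{Kun76}, and functionals of open time intervals by
Dynkin \cite{Dyn75}.

\subsection*{Notation}
The state space $\XX$ is Polish and $(X_t)$ is the canonical process on
$C([0,1],\XX)$. We write $R_{t_1,\dots,t_k}$ for the image of $R$ under
$(X_{t_1},\dots,X_{t_k})$, and assume that every $R_t$ is $\sigma$-finite.
Unless otherwise stated, $E$ and ``a.e.'' refer to $R$. The sign $\sim$ means
that two measures have the same null sets.

For $S\subset[0,1]$, the $\sigma$-field $\FF_S$ is generated by
$(X_t)_{t\in S}$ and the $R$-null sets. Thus, as in the proofs of \cite{BL},
measurability is understood up to null sets. Paths being continuous,
$\FF_S=\FF_{\overline S}$. For a probability measure $P\ll R$ and
$S\neq\emptyset$, we fix finite nonnegative versions of
\[
D:=\frac{\dd P}{\dd R},\qquad D_S:=E[D|\FF_S],\qquad
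D_{s,t}:=D_{[s,t]},\qquad D_u:=D_{\{u\}}.
\]
If $S\subset S'$, then $D_{S'}$ and $D$ vanish a.e.\ on $\{D_S=0\}$. We agree
that $x/0=0$ and $\log0=-\infty$.

The measure $P$ has finite entropy if $\log D\in L^1(P)$. A solution of an
entropy minimization problem is a measure which is optimal among the admissible
measures of finite entropy.

\subsection*{Outline of the paper}
Section \ref{sec:markov} builds a regular additive functional from a density
that factorizes at each time. Section \ref{sec:min} contains the entropy
comparison and the main theorem. Finite sets of constraints are the subject of
Section \ref{sec:finite}. Appendix \ref{app}, which the proofs do not use,
shows the limits of the regularity statements.

\section{Dominated Markov measures}\label{sec:markov}

\subsection*{Basic definitions}

\begin{definition}[Markov measure]
The measure $R$ is \emph{Markov} if, for each $u$, the $\sigma$-fields
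$\FF_{[0,u]}$ and $\FF_{[u,1]}$ are conditionally independent given $X_u$. It
is then called \emph{irreducible} if $R_{s,t}\sim R_s\otimes R_t$ for all
$s<t$.
\end{definition}

We need two standard consequences of the Markov property. Let $s\le u\le t$,
and let $U,V\ge0$ be measurable for $\FF_{[0,u]}$ and $\FF_{[u,1]}$
respectively. Then
\begin{equation}\label{eq:M}
E[UV|\FF_{[s,t]}]=E[U|\FF_{[s,u]}]\,E[V|\FF_{[u,t]}].
\end{equation}
To see it, test both sides against the product of an $\FF_{[s,u]}$-measurable
and an $\FF_{[u,t]}$-measurable function, and condition on $X_u$. Taking $u=s$
and then $u=t$, we get $E[UWV|\FF_{[s,t]}]=E[U|X_s]\,W\,E[V|X_t]$ when
$U,W,V\ge0$ depend on the path during $[0,s]$, $[s,t]$, $[t,1]$ respectively.
By a monotone class argument,
\begin{equation}\label{eq:loc}
D\text{ is $\FF_\TT$-measurable}\ \Longrightarrow\
D_{s,t}\text{ is $\FF_{(\TT\cap[s,t])\cup\{s,t\}}$-measurable}.
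\end{equation}

\begin{definition}[Regular content, additive functional]\label{def:reg}
A \emph{content} is a finitely additive function $\mu$ on the finite unions of
subintervals of $[0,1]$, with values in $[-\infty,\infty)$ and
$\mu(\emptyset)=0$. It is \emph{regular} if
\begin{enumerate}
\item[\rm(R1)] for $s<t$, $\mu((\sigma,\tau))\to\mu((s,t))$ as
$(\sigma,\tau)\to(s,t)$ with $\sigma\ge s$, $\tau\le t$;
\item[\rm(R2)] for $s\le t$, $\mu((\sigma,\tau))$ has a limit in
$[-\infty,\infty)$ as $(\sigma,\tau)\to(s,t)$ with $\sigma<s$, $\tau>t$.
\end{enumerate}
Here $(\sigma,\tau)$ is intersected with $[0,1]$ if necessary. An
\emph{additive functional} is a random content $A$ such that each $A(I)$ is
$\FF_I$-measurable. It is regular if all its values are.
\end{definition}

Any two finite partitions into points and open intervals have a common
refinement. Hence a content may be defined by prescribing it on points and open
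intervals, provided that
\begin{equation}\label{eq:add}
\mu((s,t))=\mu((s,u))+\mu(\{u\})+\mu((u,t)),\qquad s<u<t.
\end{equation}
In particular, a function of intervals which is additive on pairs of adjacent
intervals extends to a content. Point masses are regular, and so are finite
sums of regular contents.

\subsection*{Density of a Markov process}
In the rest of this section $R$ is Markov, and $P\ll R$ is a probability
measure such that
\begin{equation}\label{eq:fact}
D=\frac{D_{0,u}\,D_{u,1}}{D_u}\quad\text{a.e.,}\qquad\forall u\in[0,1].
\end{equation}
Conditioning by means of \eqref{eq:M}, we obtain
\begin{equation}\label{eq:coc}
D_{s,t}=\frac{D_{s,u}\,D_{u,t}}{D_u}\quad\text{a.e.,}\qquad
\forall s\le u\le t.
\end{equation}
We fix a countable dense set $\Lambda\subset[0,1]$ containing $0$ and $1$.

\begin{lemma}\label{lem:Z}
There are versions $Z(s,t)\in[0,\infty)$ of $D_{s,t}$, $s<t$, such that on
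every path:
\begin{enumerate}[\rm(i)]
\item $Z(\sigma,\tau)\to Z(s,t)$ as $(\sigma,\tau)\to(s,t)$ with $\sigma\ge s$,
$\tau\le t$;
\item $Z(s,t)Z(s',t')=Z(s,t')Z(s',t)$ if the intervals $(s,t)$ and $(s',t')$
meet;
\item $Z(s,t)=0$ implies $Z(s',t')=0$ if $(s,t)\subset(s',t')$;
\item for $m\in\Lambda$, $Z(m,\cdot)$ has finite right limits on $[m,1)$ and
$Z(\cdot,m)$ has finite left limits on $(0,m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\in\Lambda$. The process $M_q:=D_{m,q}$, $q\in\Lambda\cap[m,1]$, is a
nonnegative martingale. We may regard it as living on a probability space:
replacing $R$ by a probability measure $w(X_m)R$, with $w>0$ bounded, leaves
these conditional expectations unchanged. Almost surely, it has two classical
properties \cite[Ch.~II]{RY}. It has finite one-sided limits at every point of
$[m,1]$, and $M_q=0$ whenever $\inf_{r\le q}M_r=0$. (The latter holds because
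optional stopping bounds the expectation of
$M_q\1_{\{\inf_{r\le q}M_r<\varepsilon\}}$ by $\varepsilon$.)

Put $V_m(m):=D_m$, and $V_m(t):=\lim_{q\to t,\,q<t}M_q$ for $t>m$. Then $V_m$
is left-continuous, has finite right limits, and stays at $0$ once it vanishes.
The continuity of the paths gives $\FF_{[m,t]}=\bigvee_{q<t}\FF_{[m,q]}$, so
$V_m(t)=D_{m,t}$ a.e.\ by L\'evy's upward convergence theorem. Reversing time,
we get versions $U_m(s)$ of $D_{s,m}$ with the mirror properties. Define
\begin{equation}\label{eq:Z}
Z(s,t):=\frac{U_m(s)\,V_m(t)}{D_m},\qquad m\in\Lambda\cap[s,t].
\end{equation}
By \eqref{eq:coc} this is a version of $D_{s,t}$. Outside one null set, the
formulas given by any $m<m'$ therefore agree for all $s\le m$ and $t\ge m'$ in
$\Lambda$. By one-sided continuity they agree for all $s\le m$ and $t\ge m'$.
So $Z$ is well defined outside a null set, on which we put $Z\equiv1$.

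Properties (i)--(iii) are read on \eqref{eq:Z}, with $m$ inside all the
intervals involved. For (iv), take the given endpoint as $m$.
\end{proof}

\begin{theorem}\label{thm:AF}
There is an additive functional $A$ such that $A(\{0\})=A(\{1\})=0$ and, for
each $s<t$ and each $0<u<1$,
\[
A((s,t))=\log D_{s,t},\qquad A(\{u\})=\log(1/D_u)\quad\text{a.e.}
\]
For all $a<b$ in $\Lambda$, the content $A(\,\cdot\cap(a,b))$ is regular. In
particular, $A$ is regular and $D=\exp A([0,1])$ a.e.
\end{theorem}

\begin{proof}
\step{Additivity.} Fix a path and $0<u<1$. Set
\[
z(u):=\frac{Z(p,q)}{Z(p,u)Z(u,q)}
\]
if the denominator is positive for some $p<u<q$, and $z(u):=1/D_u$ otherwise.
We claim that
\begin{equation}\label{eq:mult}
Z(s,t)=Z(s,u)\,z(u)\,Z(u,t),\qquad s<u<t.
\end{equation}
In the first case, two applications of (ii) give
\[
Z(s,t)Z(p,u)Z(u,q)=Z(s,u)Z(p,t)Z(u,q)=Z(s,u)Z(u,t)Z(p,q).
\]
This proves \eqref{eq:mult} and shows that the choice of $p,q$ is immaterial.
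In the second case $Z(s,u)Z(u,t)=0$, and $Z(s,t)=0$ by (iii). Consequently
$A((s,t)):=\log Z(s,t)$ and $A(\{u\}):=\log z(u)$, with no mass at $0$ and $1$,
satisfy \eqref{eq:add} and define a content.

\step{Measurability.} Fix $u$. In the first case above, (iii) allows us to take
$p,q\in\Lambda$, and \eqref{eq:coc} holds a.e.\ for these countably many pairs.
Hence $z(u)=1/D_u$ a.e. Since $\FF_{[s,t]}=\FF_{(s,t)}$ for $s<t$, $A$ is an
additive functional.

\step{Regularity.} Write $\sigma':=\sigma\vee a$ and $\tau':=\tau\wedge b$. The
content $A(\,\cdot\cap(a,b))$ gives to $(\sigma,\tau)$ the mass
$\log Z(\sigma',\tau')$ if $\sigma'<\tau'$, and $0$ otherwise. So (R1) follows
from (i).

For (R2), we may suppose that $[s,t]$ meets $[a,b]$, so that $\sigma'<\tau'$
for all $\sigma<s$, $\tau>t$. If all these $Z(\sigma',\tau')$ vanish, the limit
is $-\infty$. If not, (iii) provides $\sigma_0<s$ and $\tau_0>t$ such that
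$p:=\sigma_0'$ and $q:=\tau_0'$ lie in $\Lambda$ and $Z(p,q)>0$. By (ii),
\[
Z(\sigma',\tau')=\frac{Z(\sigma',q)\,Z(p,\tau')}{Z(p,q)},\qquad
\sigma_0\le\sigma<s,\quad t<\tau\le\tau_0,
\]
and the right-hand side converges by (iv).
\end{proof}

\begin{remark}
Condition \eqref{eq:fact} is a way of saying that $P$ is Markov; see
\cite[Thm.~1.5]{LRZ} and \cite[Lemma~2.9]{BL}. Theorem \ref{thm:AF} thus gives
the hard implication of \cite[Thm.~2.10]{BL} with no assumption on the entropy.
\end{remark}

\section{Minimizing the relative entropy}\label{sec:min}

\subsection*{A splitting lemma}
No Markov property is assumed in the next statement.

\begin{lemma}\label{lem:split}
Let $S_1,\dots,S_n\subset[0,1]$ contain a nonempty set $S$, and let
$\FF_{S_1},\dots,\FF_{S_n}$ be conditionally independent given $\FF_S$ under
$R$. Suppose that $P$ minimizes $H(\cdot|R)$ among the probability measures
which agree with $P$ on each $\FF_{S_i}$. Then
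\begin{equation}\label{eq:split}
D=D_S\prod_{i=1}^n\frac{D_{S_i}}{D_S}\quad\text{a.e.,}
\end{equation}
and the $\FF_{S_i}$ are also conditionally independent given $\FF_S$ under $P$.
\end{lemma}

\begin{proof}
Call $G$ the right-hand side of \eqref{eq:split}. By conditional independence,
$E[G|\FF_{S_i}]=D_{S_i}$. For $k\ge1$ let $B:=\{1/k\le D_S\le k\}\in\FF_S$. Then
\[
Q:=(\1_BG+\1_{B^c}D)\,R
\]
agrees with $P$ on each $\FF_{S_i}$.

We have $R(B)\le k$ and, by Jensen's inequality,
$-1/e\le D_{S_i}\log D_{S_i}\le E[D\log D|\FF_{S_i}]$. So $\1_B\log D_{S_i}$ is
$P$-integrable, as is the bounded function $\1_B\log D_S$. Each of these
functions is measurable for some $\FF_{S_i}$, hence has the same integral under
$P$ and $Q$. The same is then true of their linear combination $\1_B\log G$.
Therefore $Q$ has finite entropy, and
\[
0\ge H(P|R)-H(Q|R)=\int_B\log\frac DG\,\dd P=H(P|Q).
\]
This forces $P=Q$, that is, $D=G$ on $B$. Letting $k\to\infty$ proves
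\eqref{eq:split}, since both sides vanish on $\{D_S=0\}$.

Finally, for $\FF_{S_i}$-measurable $U_i\ge0$, Bayes' formula and
\eqref{eq:split} give, $P$-a.e.,
\[
E_P\Big[\prod_iU_i\,\Big|\,\FF_S\Big]
=\prod_i\frac{E[U_iD_{S_i}|\FF_S]}{D_S}=\prod_iE_P[U_i|\FF_S].\qedhere
\]
\end{proof}

\subsection*{The extended Schr\"odinger problem}
We come to the main result, which is \cite[Thm.~4.5]{BL}.

\begin{theorem}\label{thm:main}
Let $R$ be Markov and let $P$ solve \eqref{eq:S}.
\begin{enumerate}[\rm(a)]
\item The measure $P$ is Markov, and $D=\exp A([0,1])$ a.e.\ for a regular
additive functional $A$. The variable $A([0,1])$ is $\FF_\TT$-measurable. If
$I$ is an interval with ends $s\le t$, then $A(I)$ is
$\FF_{(I\cap\TT)\cup\{s,t\}}$-measurable.
\item Let $\TT$ be closed and $R$ irreducible. Then $D=\exp\At([0,1])$ a.e.\
for an additive functional $\At$ such that, for every interval $I$, $\At(I)$ is
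$\FF_{I\cap\TT}$-measurable and is zero if $I\cap\TT=\emptyset$.
\item If moreover $[0,1]\setminus\TT$ has finitely many connected components,
then $\At$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Proof of {\rm(a)}.} Lemma \ref{lem:split} with $S=\{u\}$, $S_1=[0,u]$,
$S_2=[u,1]$ shows that $P$ is Markov and satisfies \eqref{eq:fact}. With $n=1$
and $S=S_1=\TT$, it shows that $D=D_\TT$. Theorem \ref{thm:AF} provides $A$,
and \eqref{eq:loc} gives the measurability of $A(I)$.

\step{Splitting the mass of a gap.} Let now $\TT$ be closed and $R$
irreducible. Call \emph{gaps} the connected components of $[0,1]\setminus\TT$,
and put their ends into $\Lambda$. We show that for each gap $J$, with ends
$a<b$,
\begin{equation}\label{eq:gap}
A(J)=\alpha_J(X_a)+\beta_J(X_b)\quad\text{a.e.}
\end{equation}
for measurable $\alpha_J,\beta_J:\XX\to[-\infty,\infty)$, with $\alpha_J=0$ if
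$a\notin\TT$ and $\beta_J=0$ if $b\notin\TT$.

If $J=[0,b)$, then $D$ is $\FF_{[b,1]}$-measurable, so $D_{0,b}=D_b$ by
\eqref{eq:M} and we are done. The case $J=(a,1]$ is symmetric. Otherwise
$J=(a,b)$ with $a,b\in\TT$. Pick $u\in J$. By \eqref{eq:loc}, there are
measurable $F,\varphi,\psi\ge0$ with
\[
D_{a,b}=F(X_a,X_b),\qquad D_{a,u}/D_u=\varphi(X_a,X_u),\qquad
D_{u,b}=\psi(X_u,X_b).
\]
Then \eqref{eq:coc} reads $F(x,z)=\varphi(x,y)\psi(y,z)$, $R_{a,u,b}$-a.e.
Given $X_u$, the variables $X_a$ and $X_b$ are independent, with laws
equivalent to $R_a$ and $R_b$. Thus $R_{a,u,b}\sim R_a\otimes R_u\otimes R_b$.
By Fubini's theorem, there is a $y$ for which the identity holds for
$R_a\otimes R_b$-almost all $(x,z)$, hence $R_{a,b}$-a.e. Take
$\alpha_J:=\log\varphi(\cdot,y)$ and $\beta_J:=\log\psi(y,\cdot)$.

There are countably many gaps. We put $\At\equiv0$ on the null set where
\eqref{eq:gap} fails for one of them, and work outside this set.

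\step{Proof of {\rm(b)}.} Let $I$ be an interval. If it misses $\TT$, put
$\At(I):=0$. Otherwise let $K$ be the convex hull of $I\cap\TT$, and put
\[
\At(I):=\beta(K)+A(K)+\alpha(K).
\]
Here $\beta(K):=\beta_J(X_b)$ if $K$ has a minimum $b$ which is the right end
of a gap $J$, and $\beta(K):=0$ otherwise. Likewise $\alpha(K):=\alpha_J(X_a)$
if $K$ has a maximum $a$ which is the left end of a gap $J$, and
$\alpha(K):=0$ otherwise. The ends of $K$ lie in the closure of $I\cap\TT$, so
$\At(I)$ is $\FF_{I\cap\TT}$-measurable by (a). For $I=[0,1]$, the terms
$\beta(K)$ and $\alpha(K)$ are the masses of $[0,\min\TT)$ and $(\max\TT,1]$.
Hence $\At([0,1])=A([0,1])$.

To check additivity, split $I$ into adjacent intervals $I_1$ and $I_2$, in this
order. As $\At(I)$ depends only on $I\cap\TT$, we may assume that both meet
$\TT$. Let $K_1,K_2$ be the corresponding hulls. Then $\beta(K)=\beta(K_1)$ and
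$\alpha(K)=\alpha(K_2)$, so it is enough to prove that
\begin{equation}\label{eq:hull}
A(K)=A(K_1)+\alpha(K_1)+\beta(K_2)+A(K_2).
\end{equation}
The points $a:=\sup K_1$ and $b:=\inf K_2$ belong to $I\cap\TT$. If $a<b$, then
$a\in K_1$, $b\in K_2$, the interval $J=(a,b)$ is a gap, and
$K=K_1\sqcup J\sqcup K_2$. So \eqref{eq:hull} follows from \eqref{eq:gap}. If
$a=b$, then $K=K_1\sqcup K_2$ and, say, $a\in K_1$. In this case $K_2$ has no
minimum and $a$ is a limit from the right of points of $\TT$. Hence
$\beta(K_2)=\alpha(K_1)=0$, and \eqref{eq:hull} holds again.

\step{Proof of {\rm(c)}.} Now $\TT$ is a finite disjoint union of intervals
$[a_j,b_j]$, with $a_j\le b_j$ in $\Lambda$. The content $\At$ vanishes inside
the gaps and agrees with $A$ inside each $(a_j,b_j)$. It is therefore the sum
of the contents $A(\,\cdot\cap(a_j,b_j))$, which are regular by Theorem
\ref{thm:AF}, and of finitely many point masses.
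\end{proof}

\section{Under finitely many marginal constraints}\label{sec:finite}

\subsection*{The Schr\"odinger case}
When $\TT$ is finite, $\At([0,1])$ is the sum of the $\At(\{t\})$, $t\in\TT$.
This gives \cite[Thm.~5.1]{BL}.

\begin{corollary}
If $R$ is Markov and irreducible and $\TT$ is finite, a solution of
\eqref{eq:S} has density $\exp\sum_{t\in\TT}f_t(X_t)$, with measurable
$f_t:\XX\to[-\infty,\infty)$.
\end{corollary}

\subsection*{The Br\"odinger case}
Given a probability measure $\pi$ on $\XX^2$, consider
\begin{equation}\label{eq:B}
H(P|R)\to\min;\qquad P_t=\mu_t,\quad\forall t\in\TT,\qquad P_{0,1}=\pi.
\end{equation}

\begin{definition}[Reciprocal measure]
The measure $R$ is \emph{reciprocal} if, for all $0<s<t<1$, the $\sigma$-fields
$\FF_{[s,t]}$ and $\FF_{[0,s]\cup[t,1]}$ are conditionally independent given
$(X_s,X_t)$. It is then called \emph{irreducible} if
$R_{s,u,t}\sim R_s\otimes R_u\otimes R_t$ for all $s<u<t$.
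\end{definition}

\begin{theorem}\label{thm:bro}
If $R$ is reciprocal, so is any solution $P$ of \eqref{eq:B}. If in addition
$R$ is irreducible and $\TT$ is finite, there are measurable functions $\eta$
and $f_t$, with values in $[-\infty,\infty)$, such that
\[
D=\exp\Big(\eta(X_0,X_1)+\sum_{t\in\TT}f_t(X_t)\Big)\quad\text{a.e.}
\]
\end{theorem}

\begin{proof}
\step{Reciprocity.} Apply Lemma \ref{lem:split} with $S=\{s,t\}$, $S_1=[s,t]$
and $S_2=[0,s]\cup[t,1]$.

\step{Splitting the density.} Constraints at times $0$ and $1$ are contained in
$\pi$, so let $\TT=\{t_1,\dots,t_k\}\subset(0,1)$. Choose
\[
0<s_0<t_1<s_1<\dots<t_k<s_k<1,
\]
and put $S:=\{s_0,\dots,s_k\}$, $Y:=(X_s)_{s\in S}$ and
$\xi:=(X_0,X_{t_1},\dots,X_{t_k},X_1)$. Lemma \ref{lem:split} with the single
set $\TT\cup\{0,1\}$ gives $D=F(\xi)$ for a measurable $F$.

By reciprocity on $[s_{i-1},s_i]$, the law of $X_{t_i}$ given $Y$ and the other
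components of $\xi$ depends only on $Y$. So
$(X_0,X_1),X_{t_1},\dots,X_{t_k}$ are conditionally independent given $Y$. The
lemma, applied to $S\cup\{0,1\}$ and the sets $S\cup\{t_i\}$, yields measurable
$\varphi_i\ge0$ with
\begin{equation}\label{eq:frozen}
F(\xi)=\varphi_0(X_0,X_1,Y)\prod_{i=1}^k\varphi_i(X_{t_i},Y)\quad\text{a.e.}
\end{equation}

\step{Freezing $Y$.} Let $N$ be a finite nonempty set of times and
$u\in(0,1)\setminus N$. Choose $0<p<u<q<1$ with $[p,q]\cap N=\emptyset$. The
law of $X_u$ given $\FF_{N\cup\{p,q\}}$ is its law given $(X_p,X_q)$, which is
a.e.\ equivalent to $R_u$ by irreducibility. Forgetting $X_p$ and $X_q$, we
find $R_{N\cup\{u\}}\sim R_N\otimes R_u$.

Adding the times $s_j$ one by one, we see that the law of $(\xi,Y)$ is
equivalent to the product of the law of $\xi$ and of $\bigotimes_jR_{s_j}$. By
Fubini's theorem, \eqref{eq:frozen} remains true a.e.\ when $Y$ is replaced by
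a suitable constant $y$. It remains to take logarithms.
\end{proof}

\appendix
\section{About the notion of regularity}\label{app}

\subsection*{Closed and open intervals}
Definition \ref{def:reg} is the second condition of \cite[Def.~2.5]{BL}. The
first one asks that $\mu([\sigma,\tau])$ tend to $\mu([s,t])$ when
$[\sigma,\tau]$ decreases to $[s,t]$, and have a limit when $[\sigma,\tau]$
increases to $(s,t)$. If $\mu([0,1])$ is finite, then
\[
\mu([\sigma,\tau])=\mu([0,1])-\mu([0,\sigma))-\mu((\tau,1]).
\]
Under (R1) and (R2), $\sigma\mapsto\mu([0,\sigma))$ is left-continuous with
right limits, and $\tau\mapsto\mu((\tau,1])$ has the mirror properties. The
first condition follows. So the regular functionals of Theorem \ref{thm:main}
satisfy both conditions a.e.\ on $\{D>0\}$, and in particular $P$-a.e.

\subsection*{A counterexample}
Let $Y$ be a real Brownian motion with a standard Gaussian initial value, and
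let $R$ be the law of $X_t=tY_t$. It is Markov and irreducible. The
$\sigma$-field $\FF_{\{0\}}$ is trivial, whereas $Y_0=\lim_{t\to0}X_t/t$ is
$\FF_{[0,\varepsilon]}$-measurable for all $\varepsilon>0$. The filtration is
thus not right-continuous, contrary to what is assumed in \cite[App.~A]{BL}.

Take $\TT=\{0\}\cup\{1/n:n\ge1\}$, $P=R(\,\cdot\,|Y_0>0)$ and $\mu_t=P_t$. Any
admissible $Q\ll R$ gives to $Y_0$ the same law as $P$ does, so that
$H(Q|R)=H(Q|P)+\log2$. Hence $P$ solves \eqref{eq:S}, with
$D=2\cdot\1_{\{Y_0>0\}}$. Let $B$ be any additive functional with
$D=\exp B([0,1])$ a.e., and put $C_n:=B((1/n,1])$. Note that $B(\{0\})$ is
a.e.\ a finite constant.

\step{The condition with closed intervals fails.} The event $\{C_n=-\infty\}$
belongs to $\FF_{[1/n,1]}$ and is a.e.\ contained in $\{Y_0\le0\}$. Since
$R(Y_0>0|\FF_{[1/n,1]})>0$ a.e., it is negligible. Therefore, a.e.\ on
$\{Y_0\le0\}$, we have $B([0,1/n])=-\infty$ for all $n$, and this does not tend
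to $B(\{0\})$.

\step{Finiteness cannot be dropped in Theorem \ref{thm:main}{\rm(c)}.} Suppose
that $B$ vanishes on the intervals which miss $\TT$. For $n\ge2$, $C_n$ is then
a function of $(Y_{1/k})_{k<n}$, whose law given $\FF_{[0,1/n]}$ is equivalent
to Lebesgue measure. On the event $\{Y_0>0\}\in\FF_{[0,1/n]}$, it coincides
with the $\FF_{[0,1/n]}$-measurable variable $\log2-B([0,1/n])$. So $C_n$ is
a.e.\ constant. If (R1) held, $B([0,1])=B(\{0\})+\lim_nC_n$ would be constant
too, which it is not. The loss of regularity noted in \cite[Rem.~4.6]{BL} is
therefore unavoidable.

\begin{thebibliography}{10}

\bibitem{ACLZ}
M.~Arnaudon, A.B.~Cruzeiro, C.~L\'eonard, and J.-C.~Zambrini.
\newblock An entropic interpolation problem for incompressible viscid fluids.
\newblock arXiv:1704.02126.

\bibitem{Bak79}
D.~Bakry.
\newblock Sur la r\'egularit\'e des trajectoires des martingales \`a deux
indices.
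\newblock {\em Z. Wahrsch. Verw. Gebiete}, 50:149--157, 1979.

\bibitem{BL}
A.~Baradat and C.~L\'eonard.
\newblock Minimizing relative entropy of path measures under marginal
constraints.
\newblock arXiv:2001.10920, 2020.

\bibitem{Csi75}
I.~Csisz\'ar.
\newblock $I$-divergence geometry of probability distributions and minimization
problems.
\newblock {\em Ann. Probab.}, 3:146--158, 1975.

\bibitem{DY78}
N.~Dang Ngoc and M.~Yor.
\newblock Champs markoviens et mesures de Gibbs sur $\mathbb R$.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 11:29--69, 1978.

\bibitem{Dyn75}
E.B.~Dynkin.
\newblock Additive functionals of Markov processes and stochastic systems.
\newblock {\em Ann. Inst. Fourier}, 25(3--4):177--200, 1975.

\bibitem{Kun76}
H.~Kunita.
\newblock Absolute continuity of Markov processes.
\newblock {\em S\'eminaire de Probabilit\'es}, 10:44--77, 1976.

\bibitem{Leo14}
C.~L\'eonard.
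\newblock A survey of the Schr\"odinger problem and some of its connections
with optimal transport.
\newblock {\em Discrete Contin. Dyn. Syst.}, 34(4):1533--1574, 2014.

\bibitem{LRZ}
C.~L\'eonard, S.~R{\oe}lly, and J.-C.~Zambrini.
\newblock Reciprocal processes. A measure-theoretical point of view.
\newblock {\em Probab. Surv.}, 11:237--269, 2014.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous Martingales and Brownian Motion}.
\newblock Springer, third edition, 1999.

\end{thebibliography}

\end{document}
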